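\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsfonts,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}_\mu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title[Ancient flows at the optimal pinching constant]{Codimension reduction and classification of ancient flows at the optimal pinching constant in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal quadratic pinching for the codimension reduction of ancient mean curvature flows, in all sufficiently large dimensions $n$ and every codimension. A space-time proper ancient solution with $|B|^2\leq(\frac2n-\varepsilon_0)|\HH|^2$ is a static plane or a convex, noncollapsed flow of hypersurfaces, and is therefore one of the known models. Products of two spheres show that $\frac2n$ cannot be increased and that $\varepsilon_0$ cannot be dropped. Ruatta obtained this conclusion with the constant $\frac4{3n}$. No entropy bound is assumed: we derive one from a gradient estimate for the heat equation in a direction-dependent norm. We then classify the pinched self-shrinkers that can occur as blow-downs.
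\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a connected manifold without boundary, and let $x:M\times(-\infty,T)\to\R^{n+p}$ be an ancient solution of the mean curvature flow $\partial_tx=\HH$, with second fundamental form $B$. The flow is \emph{space-time proper} when $(q,t)\mapsto(x(q,t),t)$ is a proper map into $\R^{n+p}\times(-\infty,T)$. It is \emph{uniformly $c$-pinched} when $|B|^2\leq(c-\varepsilon_0)|\HH|^2$ for some $\varepsilon_0>0$. We ask for the largest $c$ that forces such a flow to have codimension one.

Andrews and Baker \cite{AB} showed that closed flows preserve quadratic pinching for $c\leq\frac4{3n}$. Codimension reduction at singularities follows from the planarity estimate of Naff \cite{Naff}, which Lynch \cite{Lynch} extended up to $\frac4{3n}$ in dimensions five and six. Ancient solutions were treated by Lee, Naff and Zhu \cite{LNZ} and by Cheng \cite{Cheng}, and solitons by Impera, Rimoldi and Ruatta \cite{IRR1,IRR2}. Our starting point is the theorem of Ruatta \cite[Theorem 1.1]{Ruatta}, which classifies the space-time proper, uniformly $\frac4{3n}$-pinched ancient flows for all $n\geq2$. In another direction, Chow \cite{Chow} has studied tensorial conditions that reach outside the Andrews--Baker range.

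We find the optimal constant in high dimensions.

\begin{thm}[Optimal codimension reduction]\label{main}
There is an absolute constant $n_0$ such that the following holds for $n\geq n_0$ and $p\geq1$. Let $x:M^n\times(-\infty,T)\to\R^{n+p}$ be a space-time proper ancient mean curvature flow with
\begin{equation}\label{pinch}
|B|^2\leq\Big(\frac2n-\varepsilon_0\Big)|\HH|^2\qquad\text{for some }\varepsilon_0>0.
\end{equation}
If the flow is not a static $n$-plane, then:
\begin{enumerate}[label=(\alph*)]
\item $\HH$ never vanishes, and one affine $(n+1)$-plane contains all the time slices $M_t$.
\item Each $x(\cdot,t)$ embeds $M$ as the boundary of a convex body, with inscribed radius at least $|\HH|^{-1}$ at each point.
\item The blow-down is $\R^k\times S^{n-k}$ with $2k<n$. Up to a Euclidean factor and restriction in time, the flow is a shrinking sphere, an ancient oval, a bowl soliton or a flying wing.
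\end{enumerate}
\end{thm}

\begin{rem}[Optimality]
The flow $S^k(\sqrt{-2kt})\times S^{n-k}(\sqrt{-2(n-k)t})$, $0<k<n$, lies in no hyperplane of $\R^{n+2}$ and has $|B|^2=\frac2n|\HH|^2$. If $2k<n$ and the first radius is replaced by $\sqrt{2k(1-t)}$, then
\[
2|\HH|^2-n|B|^2=(n-2k)\Big(\frac1{-2t}-\frac1{2(1-t)}\Big)>0 .
\]
So even the strict pointwise inequality $|B|^2<\frac2n|\HH|^2$ cannot replace \eqref{pinch}.
\end{rem}

\begin{rem}[Dimensions]
The constant $n_0$ is independent of $p$ and $\varepsilon_0$. It is effective but large, and we have not computed it. We do not settle the dimensions $3\leq n<n_0$. For $n=2$ the statement is false, since the Veronese surface has $|B|^2=\frac56|\HH|^2$.
\end{rem}

\subsection{Entropy and self-shrinkers}

Theorem \ref{main} rests on the next two results. A \emph{shrinker} is a solution of $\HH=-x^\perp$.

\begin{thm}[Finite entropy]\label{entropy}
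A flow as in Theorem \ref{main} that is not a static plane has uniformly bounded entropy. Moreover, $M_{s_j}/\sqrt{-2s_j}$ converges smoothly to a connected, nonflat, properly immersed shrinker for some sequence $s_j\to-\infty$.
\end{thm}

\begin{thm}[Pinched shrinkers]\label{shrinker}
Let $n\geq n_0$, and let $\Sigma^n\to\R^{n+p}$ be a connected, properly immersed shrinker with $|B|^2\leq\frac2n|\HH|^2$. Then $\Sigma$ covers an $n$-plane, a cylinder $\R^k\times S^{n-k}$ with $2k\leq n$, or a product $S^k\times S^{n-k}$.
\end{thm}

A minimal submanifold of the unit sphere whose second fundamental form has squared norm $S$ is, after scaling, a shrinker with $|B|^2=\frac{n+S}{n^2}|\HH|^2$. Thus $\frac2n$ corresponds to $S=n$. The classical gap for such submanifolds is $S\leq\frac{2n}3$ \cite{LL}. It was enlarged in \cite{LZ,Lei,XZ}, and Ge, Jia and Li \cite{GJL} reached the sharp value $n$ for all $n\geq3$ with computer-assisted sums of squares. We use their theorem only in the equality case of Theorem \ref{shrinker}, which Theorem \ref{main} does not need.

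\subsection{Proofs of the main results}

Let $B_I$ be the part of $B$ orthogonal to $\HH$. Above $\frac5{3n}$ the reaction terms of the flow can increase $|B_I|/|\HH|$, so we work with the blow-down instead of a pointwise planarity estimate.

\subsubsection*{Finite entropy}
We construct a weight $w(e)$, comparable to $|\HH||e|$ and depending on $B(e,e)$, that is a strict supersolution of the equation for the differential of a caloric function. It follows that a bounded number of balls of radius $\sqrt{-t}$ carries most of the heat flow from the distant past, and this bounds the entropy. The scheme is modelled on Perelman's asymptotic soliton \cite{Per} and on Bamler's heat kernel concentration \cite{Bam} for the Ricci flow.

\subsubsection*{Shrinkers}
We apply the integrated Ricci identity for symmetric tensors (cf.\ \cite{BE}) to $B_I$ and to its square. The second identity absorbs the commutator terms of the first, and neither contains derivatives of the tracefree principal part of $B$. The use of commutation formulas beyond Simons' identity goes back to Peng and Terng \cite{PT} and is central in \cite{LZ,Lei,XZ,GJL}.

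\subsection{Paper structure}
Sections \ref{s2} and \ref{s3} contain preliminaries and derivative estimates. The weight is constructed in Section \ref{s4} and used in Section \ref{s5} to prove Theorem \ref{entropy}. Section \ref{s6} supplies the algebra for Theorem \ref{shrinker}, which is proved in Section \ref{s7}. Section \ref{s8} completes the proof of Theorem \ref{main}.

\section{Notation and known results}\label{s2}

Throughout, $n$ is larger than an absolute constant and $\iota=n^{-1/2}$. Constants implied by $O(\cdot)$ are absolute, while $c,C>0$ may depend on $n,p,\varepsilon_0$. Set
\[
\eta=\iota\HH,\quad X=|\eta|^2,\quad A=B-\tfrac1n\HH g,\quad f=\tfrac2n|\HH|^2-|B|^2=X-|A|^2 .
\]
We regard a vector-valued symmetric tensor $Y$ as a tuple $(Y_\alpha)$ of symmetric matrices, and write $Y^2=\sum Y_\alpha^2$ and
\[
N(Y)=\sum_{\alpha,\beta}|[Y_\alpha,Y_\beta]|^2,\qquad D(Y)=|Y|^4-\sum_{\alpha,\beta}\ip{Y_\alpha}{Y_\beta}^2,\qquad E=N-D .
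\]
If $\lambda_1(Y)$ is the top eigenvalue of $(\ip{Y_\alpha}{Y_\beta})$ and $a$ is a symmetric matrix with $|a|=1$, then
\begin{equation}\label{matrix}
N(Y)\leq|Y|^4,\qquad E(Y)\leq\tfrac12|Y|^4,\qquad\sum_\alpha|[a,Y_\alpha]|^2\leq|Y|^2+\lambda_1(Y).
\end{equation}
These are the DDVV inequality \cite{GT,Lu}, the Li--Li inequality \cite{LL} and Lu's inequality \cite{Lu}.

All induced connections are denoted by $\nabla$. Put $\square=\nabla_t-\Delta$, where $\nabla_t$ is the metric time derivative of \cite{AB}, and $\mathcal S\xi=\sum\ip\xi{B_{kl}}B_{kl}$. By \cite{AB},
\begin{equation}\label{evB}
\square\HH=\mathcal S\HH,\qquad(\square B)(e,e)=\mathcal SB(e,e)+2B(B^2e,e)-2\sum_{k,l}\ip{B(e,e_k)}{B(e,e_l)}B_{kl}.
\end{equation}
Consequently
\begin{equation}\label{evf}
\tfrac12\square X=X^2+|\ip A\eta|^2-|\nabla\eta|^2,\qquad\tfrac12\square f=X^2-|A|^4-E(A)+|\nabla B|^2-2|\nabla\eta|^2 .
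\end{equation}
By the Codazzi equation, the totally tracefree part $\tau$ of $\nabla B$ satisfies
\begin{equation}\label{kato}
\nabla_kB_{ij}=\tau_{ijk}+\tfrac1{n+2}(g_{ij}\nabla_k\HH+g_{ik}\nabla_j\HH+g_{jk}\nabla_i\HH),\qquad|\nabla B|^2=|\tau|^2+\tfrac{3n}{n+2}|\nabla\eta|^2 .
\end{equation}

We use two facts about space-time proper ancient flows. A smooth function $\omega$ with $\square\omega\leq-c\omega^2$ on $\{\omega>0\}$ is nonpositive; this is \cite[Lemma 3.2]{Ruatta} with $R\to\infty$. An affine subspace that contains one time slice contains all later ones \cite[Lemma 6.1]{Ruatta}.

\section{Derivative estimates}\label{s3}

\begin{lem}\label{deriv}
Consider a space-time proper ancient flow with $f\geq0$ that is not a static plane. Then $\HH\neq0$ and $|\nabla^kB|\leq C_k|\HH|^{k+1}$ for all $k$. Moreover, let $\rho=(f+\frac34X)^{-1/2}$. There are $\theta,\theta_1>0$ such that, for each $(q,t)$, the set
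\[
Q(q,t)=B_{g(t)}(q,\theta\rho(q,t))\times[t-\theta^2\rho(q,t)^2,t]
\]
satisfies $\frac12\leq\rho/\rho(q,t)\leq2$ everywhere and contains a point with $\rho\geq(1+\theta_1)\rho(q,t)$.
\end{lem}

\begin{proof}
By \eqref{matrix}, \eqref{evf} and \eqref{kato}, the function $F=f+\frac34X$ satisfies
\begin{equation}\label{evF}
\tfrac12\square F\geq\tfrac14X^2+\Big(1-\tfrac{11(n+2)}{12n}\Big)|\nabla B|^2\geq c(F^2+|\nabla B|^2).
\end{equation}
If $F$ has a zero, the strong maximum principle gives $B=0$ at all earlier times. The flow then stays in an $n$-plane and is static. So $F>0$.

We now argue as in \cite[Proposition 7.3]{Ruatta}. Recall that $\square\nabla^kB$ is a sum of contractions of $\nabla^iB\otimes\nabla^jB\otimes\nabla^lB$ with $i+j+l=k$, and that $(Y,y)\mapsto|Y|^2/y$ is convex for $y>0$. Hence $v=|\nabla B|^2/F$ satisfies
\[
\square v\leq CFv-\frac vF\square F\leq CF^2-cv^2 .
\]
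For large $L$ we get $\square(v-LF)\leq-cv^2$, and so $v\leq LF$. Next, $\Psi=2LF^2-|\nabla B|^2$ is comparable to $F^2$ and satisfies $\square\Psi\geq2|\nabla^2B|^2-CF^3$. Therefore $\tilde v=|\nabla^2B|^2/\Psi$ satisfies $\square\tilde v\leq CF^2-\tilde v^2$, and $\tilde v\leq CF$ in the same way.

It follows that $|\nabla\rho|+|\partial_t\rho^2|\leq C$. This gives the bounds for $\rho$ on $Q(q,t)$, and interior estimates give the higher derivatives. Finally, scale so that $F(q,t)=1$. By \eqref{evF}, either $\partial_tF\geq c$, or some unit vector $e$ has $\nabla^2F(e,e)\leq-c$ and $\nabla_eF\leq0$. By Taylor's formula, $F$ drops by a definite amount backward in time or along the geodesic in direction $e$.
\end{proof}

\section{An anisotropic supersolution}\label{s4}

\subsection{An algebraic result}

\begin{lem}\label{block}
Let $Y$ have vector-valued entries $Y_{11}=u$, $Y_{1j}=v_j$ and $Y_{jk}=\Gamma_{jk}$ for $j,k\geq2$. Put $J=|Y|^2(|v|^2+|\Gamma|^2)$ and
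\[
K=|u|^2|v|^2-2\sum\ip u{v_j}^2+\sum\ip u{\Gamma_{jk}}^2-2\sum\ip{v_j}{v_k}\ip u{\Gamma_{jk}}.
\]
Then $E(Y)\leq\frac{159}{160}(J+K)$.
\end{lem}

\begin{proof}
Write $y\wedge z=y\otimes z-z\otimes y$. We have $D(Y)=\frac12\sum|Y_{ij}\wedge Y_{kl}|^2$ and
\begin{equation}\label{Nblock}
N(Y)=2\sum_l\Big|u\wedge v_l+\sum_jv_j\wedge\Gamma_{jl}\Big|^2+\sum_{k,l}\Big|v_k\wedge v_l+\sum_j\Gamma_{kj}\wedge\Gamma_{jl}\Big|^2 .
\end{equation}
Subtracting gives
\[
E(Y)=4\sum\ip{u\wedge v_l}{v_j\wedge\Gamma_{jl}}-\sum|u\wedge\Gamma_{jk}|^2-\sum|v_k\wedge v_l|^2+E(\Gamma)+4(G-|v|^2|\Gamma|^2),
\]
where $G$ is quadratic in each of $v$ and $\Gamma$. Pad with zeros and use the singular value decomposition, so that $v_j=\sigma_j\nu_j$ with $\nu_j$ orthonormal. With $\Gamma^j=\ip\Gamma{\nu_j}$,
\[
G=\sum_l\Big(\sum_k\sigma_k\Gamma^k_{kl}\Big)^2+\sum_l\sum_{j\neq k}\big[(\sigma_j^2+\sigma_k^2)(\Gamma^j_{kl})^2-2\sigma_j\sigma_k\Gamma^j_{kl}\Gamma^k_{jl}\big].
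\]
We claim that $G\leq\frac74|v|^2|\Gamma|^2$. Take $|v|=1$ and bound the first sum by $\sum(\Gamma^k_{kl})^2$. For $j\neq k$, the entries $y=\Gamma^k_{kj}$ and $z=\Gamma^j_{kk}$ then contribute at most $2y^2+z^2+2|yz|\leq\frac74(2y^2+z^2)$. For distinct $j,k,l$, bound the cross term by $\sigma_k^2(\Gamma^j_{kl})^2+\sigma_j^2(\Gamma^k_{jl})^2$. After symmetrizing in $k,l$, the coefficient of $(\Gamma^j_{kl})^2$ is $\sigma_j^2+\frac32(\sigma_k^2+\sigma_l^2)\leq\frac32$. This proves the claim.

Split $v=(v^0,v')$ and $\Gamma=(\Gamma^0,\Gamma')$ into components along and orthogonal to a line containing $u$. Put $b=|v|^2$, $b_0=|v^0|^2$, $b_1=|v'|^2$ and $d=|\Gamma|^2$. The claim and $E(\Gamma)\leq\frac12d^2$ give
\[
J+K-E\geq\Xi+|u|L,\qquad\Xi=2|u|^2(b_1+d)+2b^2+\tfrac12d^2,
\]
where
\[
L=\sum\big(6\ip{v'_j}{v'_k}-2v^0_jv^0_k\big)\Gamma^0_{jk}-8\sum v_j^0\ip{v'_k}{\Gamma'_{jk}} .
\]
The matrices $\ip{v'_j}{v'_k}$ and $v^0_jv^0_k$ are positive semidefinite, so Cauchy--Schwarz yields
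\[
L^2\leq d(36b_1^2+4b_0^2+64b_0b_1)=d(4b^2+56bb_1-24b_1^2)\leq\tfrac{15}4(b_1+d)(4b^2+d^2).
\]
To check the last step, set $b=1$, divide by $d$ and use $1/d\geq2-d$. What remains is the sum of $26b_1\leq11+\frac{31}2b_1^2$ and $\frac{45}4b_1d\leq\frac{15}4d^2+\frac{17}2b_1^2$.

Hence $|u||L|\leq\sqrt{15/16}\,\Xi$, and $J+K-E\geq\Xi/32$. The lemma follows because
\[
J+K\leq2|u|^2(b_1+d)+2|u|b\sqrt d+(2b+d)(b+d)\leq5\Xi .\qedhere
\]
\end{proof}

\subsection{The differential inequality}

Given a unit tangent vector $e$ at a point of space-time, extend it to a unit field with $\nabla e=\Delta e=\nabla_te=0$ at that point. For a function $w$ on nonzero tangent vectors, put
\[
\cD w(e)=\square(w(e))-\frac d{ds}\Big|_{s=0}w(e+sB^2e).
\]
If $\square\psi=0$, the Bochner formula and the Gauss equation give $\square\,d\psi=d\psi\circ B^2$, that is, $\cD(d\psi)=0$.

Set $a_1=\frac{319}{320}$, $a_2=\frac{159}{160}$, $\gamma=a_1+\frac{n-1}na_2$, and
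\[
W(e)=(f+a_1X)|e|^2+a_2\frac{|A(e,e)|^2}{|e|^2}+2\gamma\iota\ip\eta{A(e,e)} .
\]

\begin{prop}\label{super}
Where $f\geq0$ and $X>0$, every unit vector satisfies $\frac12X\leq W\leq3X$ and $\cD W\geq fX$.
\end{prop}

\begin{proof}
The first assertion is immediate. Scale so that $X=1$ at the point, and put $u=A(e,e)$. By \eqref{kato}, $|\nabla u|\leq|\tau|+O(\iota)|\nabla\eta|$. So the gradient terms of $\frac12\cD W$ are
\begin{multline*}
|\nabla B|^2-(2+a_1)|\nabla\eta|^2-a_2|\nabla u|^2-2\gamma\iota\ip{\nabla\eta}{\nabla u}\\
\geq(1-a_2-O(\iota))|\tau|^2+(1-a_1-O(\iota))|\nabla\eta|^2\geq0 .
\end{multline*}

Take $e_1=e$. For $j,k\geq2$ write $A_{1j}=v_j$ and $A_{jk}=\Gamma_{jk}-\frac u{n-1}\delta_{jk}$, so that $\Gamma$ is tracefree. Put
\[
r=f+2|v|^2+|\Gamma|^2=1-\tfrac n{n-1}|u|^2,\qquad y=|\ip A\eta|^2,\qquad u_0=\ip u\eta .
\]
By \eqref{evB}, $\square u=\mathcal Su+\xi+2A(e',e)$, where $e'$ is the part of $B^2e$ orthogonal to $e$ and
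\begin{align*}
\mathcal Su&=u_0\eta+(1-r)u+2\sum\ip u{v_j}v_j+\sum\ip u{\Gamma_{jk}}\Gamma_{jk},\\
\xi&=\tfrac{2n}{n-1}|v|^2u-4\sum\ip{u+\iota\eta}{v_j}v_j-2\sum\ip{v_j}{v_k}\Gamma_{jk}.
\end{align*}
The terms containing $e'$ cancel in $\cD W$. By \eqref{evf}, the reaction part of $\frac12\cD W$ is
\[
\mathcal R=f(1+|A|^2)-E(A)+a_1(1+y)+\ip{\mathcal Su}{a_2u+2\gamma\iota\eta}+\ip\xi{a_2u+\gamma\iota\eta}-B^2(e,e)W .
\]
Here $B^2(e,e)=1-r+|v|^2+2\iota u_0+r/n$, and $f+a_1+a_2|u|^2=\gamma+O(r)$. Hence
\[
B^2(e,e)W=(1-r+|v|^2)(f+a_1+a_2|u|^2)+4\gamma\iota u_0+O(\iota)(r+y).
\]
Also $2\gamma\iota\ip{\mathcal Su}\eta=4\gamma\iota u_0+O(\iota r)$. The terms linear in $u_0$ cancel, which is the purpose of $\gamma$. With $K$ as in Lemma \ref{block}, we obtain
\[
\mathcal R\geq a_1(f+y+|v|^2+|\Gamma|^2)+a_2K-E(A)-O(\iota)(r+y).
\]

Let $Y$ be the tuple with blocks $u,v,\Gamma$, so that $|Y|\leq1$. Replacing $u$ by $\frac n{n-1}u$ in $Y$ gives the commutators of $A$, and replacing it by $(\frac n{n-1})^{1/2}u$ gives the Gram matrix of $A$. Thus $N(A)=N(Y)+O(r/n)$ by \eqref{Nblock}, and $D(A)\geq D(Y)$. Lemma \ref{block} now gives
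\[
\mathcal R\geq a_1(f+y)+\tfrac1{320}(|v|^2+|\Gamma|^2)-O(\iota)(r+y)\geq\tfrac12f .\qedhere
\]
\end{proof}

\section{Finite entropy and the blow-down}\label{s5}

In this section the flow is as in Theorem \ref{entropy}, translated so that $T>0$. For $t<0$, put $m=|\HH|+|t|^{-1/2}$.

\begin{lem}\label{heat}
There are $\sigma,C>0$ with the following property. If $\psi$ is a bounded solution of $\square\psi=0$ on $M\times[s,0)$ with smooth, compactly supported initial data, then
\[
\sup_{M_t}\frac{|\nabla\psi|}m\leq C\Big(\frac ts\Big)^\sigma\sup_{M_s}\frac{|\nabla\psi|}m\qquad\text{for }s\leq t<0 .
\]
\end{lem}

\begin{proof}
Since $f\geq\varepsilon_0|\HH|^2$, Proposition \ref{super} and the concavity of the square root give $\cD\sqrt W\geq c|\HH|^3$ on unit vectors. Also
\[
\cD(|t|^{-1/2}|e|)\geq\tfrac12|t|^{-3/2}-|t|^{-1/2}|\HH|^2 .
\]
Choose $C_0$ large and then $\sigma$ small, and set $w=|t|^\sigma(C_0\sqrt W+|t|^{-1/2}|e|)$. By Young's inequality, $\cD w\geq cm^2w$. Moreover $w$ is comparable to $|t|^\sigma m|e|$, and $|\nabla w|\leq Cmw$ by Lemma \ref{deriv}.

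Local parabolic estimates at the scale $\min\{\theta\rho,1\}$ show that $|\nabla\psi|/m$ is bounded. By properness, for $\delta>0$ the function
\[
\Theta(e)=\frac{d\psi(e)}{w(e)(1+|x|^2)^\delta}
\]
attains its maximum over unit vectors and times in $[s,t]$. Suppose that a positive maximum occurs after time $s$. The derivatives of $\Theta$ in space and in $e$ vanish there. Using $\cD(d\psi)=0$ and $\square|x|^2=-2n$, we find
\[
0\leq\square\log\Theta\leq-\frac{\cD w}w+C\delta(m+1)\leq-cm^2+C\delta(m+1).
\]
As $m\geq|s|^{-1/2}$, this is impossible for small $\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
\emph{Step 1: a chain of points.} Start at any $(q_0,t_0)$ with $t_0=0$. Lemma \ref{deriv} gives points $(q_{j+1},t_{j+1})\in Q(q_j,t_j)$ whose scales $\rho_j=\rho(q_j,t_j)$ satisfy $1+\theta_1\leq\rho_{j+1}/\rho_j\leq2$. Set $s_j=t_j-\theta^2\rho_j^2$. Summing geometric series, we get
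\[
s_{j+1}<s_j\leq t_{j+1},\qquad c\rho_j^2\leq|s_j|\leq C\rho_j^2,\qquad|x(q_j,s_j)-x(q_0,0)|\leq C\rho_j .
\]

\emph{Step 2: the entropy bound.} By Lemma \ref{deriv}, the metric $\rho^{-2}g(s_j)$ is complete, has uniformly bounded curvature, and makes $\log\rho$ uniformly Lipschitz. Its ball of radius $L$ about $q_j$ therefore has $g$-volume at most $C(L)\rho_j^n$ and $g$-diameter at most $C(L)\rho_j$. Choose a smooth $\chi_j:M\to[0,1]$ supported in this ball, with $\chi_j(q_j)=1$ and $|\nabla\chi_j|\leq2/(L\rho)$.

Let $\psi_j$ solve the heat equation with $\psi_j=\chi_j$ at time $s_j$, constructed as the increasing limit of Dirichlet solutions on an exhaustion of $M$. By Lemma \ref{heat},
\begin{equation}\label{decay}
|\nabla\psi_j|\leq CL^{-1}(t/s_j)^\sigma m .
\end{equation}
For $i<j$, move from $(q_i,s_i)$ to $(q_{i+1},s_i)$ inside $Q(q_i,t_i)$, and then to $(q_{i+1},s_{i+1})$ inside $Q(q_{i+1},t_{i+1})\cap\{t\leq s_i\}$. On the latter cylinder, the oscillation of a caloric function is at most $C\rho_i$ times the supremum of its gradient, as one sees by integrating the equation against a cutoff. So \eqref{decay} shows that $\psi_j$ chang by at most $CL^{-1}(\rho_i/\rho_j)^{2\sigma}$ along this path.

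Summing gives $\psi_j(q_i,s_i)\geq1-C/L$ for all $i\leq j$. For fixed $i$, \eqref{decay} also shows that $\nabla\psi_j(\cdot,s_i)\to0$ locally uniformly. Hence $\liminf_j\psi_j(\cdot,s_i)\geq1-C/L$ on all of $M$.

Let $\Phi=(4\pi(t'-t))^{-n/2}e^{-|x-x'|^2/4(t'-t)}$ with $t'>s_i$. By Huisken's computation \cite{H}, $(\partial_t+\Delta-|\HH|^2)\Phi\leq0$, so the integral of a nonnegative Dirichlet solution against $\Phi$ is nonincreasing. Monotone convergence and Fatou's lemma give
\begin{equation}\label{key}
\Big(1-\frac CL\Big)\int_{M_{s_i}}\Phi\leq\liminf_{j\to\infty}\int_{M_{s_j}}\chi_j\Phi\leq C(L).
\end{equation}
Fixing $L$ large bounds the entropies of the $M_{s_i}$ uniformly. By monotonicity, the supremum $\lambda_\infty$ of the entropies of all the $M_t$ is finite.

\emph{Step 3: the blow-down.} Rescale the flow parabolically so that $s_j$ becomes $-\frac12$. By the monotonicity formula, $\iint|\HH-x^\perp/2t|^2\to0$ over compact subsets of $\R^{n+p}\times(-\infty,0)$.

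The curvature of the rescaled flows is bounded on each such subset. Otherwise there are points in it with $\rho\to0$. For a fixed small $r$, iterating Lemma \ref{deriv} then gives points with $\rho\in[r,2r]$ within parabolic distance $Cr$ of the subset. On their cylinders $Q$ we have $|\HH-x^\perp/2t|\geq c/r$, contradicting the decay of the integral.

With these curvature and area bounds, a subsequence converges smoothly as immersions (see \cite{Br}). The limit slice at time $-\frac12$ is a properly immersed shrinker $\Sigma$. By Step 1, the $q_j$ subconverge to a point on a nonflat component $\Sigma_0$. The rescaled supports of the $\chi_j$ have bounded intrinsic diameter, so they converge into $\Sigma_0$. Letting $L\to\infty$ in the first inequality of \eqref{key} shows that $\lambda_\infty$ is at most the Gaussian area of $\Sigma_0$. The Gaussian area of all of $\Sigma$ is at most $\lambda_\infty$, so $\Sigma=\Sigma_0$.
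\end{proof}

\section{Two inequalities for the square of a symmetric tensor}\label{s6}

For symmetric matrices $a,Y$, define
\[
\cA_a(Y)=|a|^2|Y|^2-\ip aY^2-\tfrac12|[a,Y]|^2,
\]
and sum over the components when $a$ or $Y$ is a tuple. Diagonalizing $a$ shows that $\cA_a\geq0$. In this section $b$ is a tuple of tracefree symmetric $n\times n$ matrices, and
\[
Z=|b|^2\leq1,\qquad s=1-Z,\qquad P=b^2,\qquad\mathring P=P-\tfrac ZnI .
\]

\subsection{The reaction terms}

\begin{lem}\label{reaction}
For every symmetric matrix $a_*$ of norm one,
\[
E(b)-\tfrac{15}8\cA_b(\mathring P)\leq s\min\big\{\tfrac{15}8|\mathring P|^2,\ \tfrac16Z+\cA_{a_*}(b)\big\}.
\]
\end{lem}

\begin{proof}
We may assume $E(b)>0$. Normalize $|b|=1$, and write $\Lambda=\cA_b(\mathring P)\leq|\mathring P|^2$. By homogeneity, it suffices to prove
\begin{equation}\label{goal}
E\leq\tfrac{15}8\Lambda\qquad\text{and}\qquad zE-\tfrac{15}8z^2\Lambda\leq(1-z)\big(\tfrac16+\cA_{a_*}(b)\big)\quad\text{for }z\in[0,1].
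\end{equation}
Choose the $b_\alpha$ orthogonal, with $\lambda_\alpha=|b_\alpha|^2$ decreasing, and put $\ell=1-\lambda_1-\lambda_2$. Let $E_{\alpha\beta}=|[b_\alpha,b_\beta]|^2-\lambda_\alpha\lambda_\beta$. With sums over ordered tuples of distinct indices, set
\[
E_2=\sum\lambda_\alpha E_{\alpha\beta},\quad E_3=\sum\lambda_\gamma E_{\alpha\beta},\quad D_2=\sum\lambda_\alpha^2\lambda_\beta,\quad D_3=\sum\lambda_\alpha\lambda_\beta\lambda_\gamma .
\]
Then $E=2E_2+E_3$ and $D=2D_2+D_3$. The DDVV inequality for the tuples with one matrix removed gives $E_3\leq D_2$. For three orthonormal matrices it gives $E_3\leq\frac12D_3$. Also $D_3\leq\frac32(1-\ell)^2\ell+3(1-\ell)\ell^2+\ell^3\leq\frac32\ell$. Hence
\begin{equation}\label{E3}
E_3\leq\tfrac14D\leq\tfrac14,\qquad E_3\leq\tfrac34\ell .
\end{equation}

\emph{First lower bound for $\Lambda$.} Fix $\alpha$ with $\lambda=\lambda_\alpha>0$. Put $a=b_\alpha/\sqrt\lambda$, $m_k=\operatorname{tr}a^k$ and $w=a^2-m_3a-I/n$. Then $w$ commutes with $a$, is orthogonal to $a$ and $I$, and has $|w|^2=m_4-m_3^2-\frac1n$. In terms of the eigenvalues of $a$,
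\[
m_2^3+m_3^2-2m_2m_4\geq\sum_{i<j}a_i^2a_j^2(a_i+a_j)^2\geq0,
\]
so $m_3^2+\frac4n\leq1+\frac2n-2|w|^2$. For every symmetric $Y$,
\[
4\ip{Y^2}w=|[a,Y]|^2+|aY+Ya-m_3Y|^2-(m_3^2+\tfrac4n)|Y|^2 .
\]
Apply this to $b_\beta$ for $\beta\neq\alpha$, and use $\ip{b_\alpha^2}w=\lambda|w|^2$. We get
\[
4\ip Pw\geq\sum_\beta|[a,b_\beta]|^2-(1+\tfrac2n)(1-\lambda)+2(1+\lambda)|w|^2 .
\]
Expanding $\cA_a(\mathring P-(1+\lambda)w)\geq0$ gives $\cA_a(\mathring P)\geq2(1+\lambda)\ip Pw-(1+\lambda)^2|w|^2$. Multiply by $\lambda$ and sum over $\alpha$:
\begin{equation}\label{L1}
\Lambda\geq\tfrac12(E+E_2)-\tfrac2nD=\tfrac34E-\tfrac14E_3-\tfrac2nD .
\end{equation}

\emph{Second lower bound for $\Lambda$.} As $E>0$, some $a$ as above has $\sum_\beta|[a,b_\beta]|^2>1-\lambda$. Two of its eigenvalues then differ by more than $1$, so $m_4\geq\frac18$. Thus
\[
4|P|\geq4\ip P{a^2}\geq1-\lambda+4\lambda m_4\geq\tfrac12,
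\]
and $|P|^2=(1+O(\frac1n))|\mathring P|^2$. Let $b'_\alpha$ be the part of $b_\alpha$ orthogonal to $\mathring P$. Since $P\geq0$, we have $|[P,b_\alpha]|\leq|P||b'_\alpha|$, and so
\[
\Lambda\geq\big(\tfrac12-O(\tfrac1n)\big)|\mathring P|^2|b'|^2=\big(\tfrac12-O(\tfrac1n)\big)\Big(|\mathring P|^2-\sum_\beta\ip P{b_\beta}^2\Big).
\]
Let $G_{\alpha\beta}$ be the tracefree part of $\frac12(b_\alpha b_\beta+b_\beta b_\alpha)$. Then $\ip P{b_\beta}=\sum_\alpha\ip{b_\alpha}{G_{\alpha\beta}}$, and therefore $\sum\ip P{b_\beta}^2\leq\sum|G_{\alpha\beta}|^2=|\mathring P|^2-\frac14N+\frac1nD$. As $D<N$,
\begin{equation}\label{L2}
\Lambda\geq\big(\tfrac18-O(\tfrac1n)\big)(E+D).
\end{equation}

\emph{Conclusion.} Add \eqref{L2} to twice \eqref{L1} and use \eqref{E3}. The error terms are $O(\Lambda/n)$ by \eqref{L2}, so $(3+O(\frac1n))\Lambda\geq\frac{13}8E$. Since $\frac{24}{13}<\frac{15}8$, the first part of \eqref{goal} follows.

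Let $b''$ be the part of $b$ orthogonal to $a_*$. By Lu's inequality,
\[
\cA_{a_*}(b)\geq\tfrac12\big(|b''|^2-\lambda_1(b'')\big)\geq\tfrac12\ell,
\]
where the last step holds because the projection of $b$ onto a plane of matrices has squared norm at most $\lambda_1+\lambda_2$. By \eqref{E3}, the number $m=\frac16+\frac23\max\{E_3,0\}$ lies in $[\frac16,\frac13]$ and is at most $\frac16+\cA_{a_*}(b)$. It remains to show that
\[
\tfrac{15}8\Lambda z^2-(E+m)z+m\geq0\qquad\text{on }[0,1].
\]
If $E\leq m$, the left side is at least $(1-z)(m-Ez)\geq0$. If $m\leq E\leq\frac12$, then by \eqref{L1} its discriminant is at most
\[
E^2-\tfrac{29}8mE+\tfrac{61}{16}m^2-\tfrac{15}{32}m+O(\tfrac1n).
\]
The polynomial here is convex in $(E,m)$. It is less than $-\frac1{50}$ at each of the vertices $(\frac16,\frac16)$, $(\frac13,\frac13)$, $(\frac12,\frac16)$ and $(\frac12,\frac13)$. So the discriminant is negative.
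\end{proof}

\subsection{The gradient terms}

Below, $V_k$ and $T_{kij}$ take values in the same space as $b_{ij}$, and $(kV)_j=\sum_ik_{ij}V_i$ for a matrix $k$.

\begin{lem}\label{gradient}
Let $\hat h$ be symmetric with $|\hat h|^2\leq s$, and let $T_{kij}+\hat h_{ij}V_k$ be totally symmetric. Define
\[
U_{lik}=\sum_j\ip{b_{lj}}{T_{kij}},\qquad\Pi_{kij}=U_{ijk}+U_{jik},\qquad d_j=\sum_kU_{kjk}-\sum_l\ip{b_{jl}}{(\hat hV)_l}.
\]
Then
\[
|d|^2-\sum\Pi_{kij}\Pi_{ikj}\leq\tfrac{21}{40}\big(1-\tfrac s8\big)|T|^2+Z\max\{\tfrac83s,\tfrac87\}|V|^2 .
\]
\end{lem}

\begin{proof}
The superscripts $\mathrm s$ and $\mathrm m$ denote the totally symmetric part of a tensor and the remainder. Then $\sum\Pi_{kij}\Pi_{ikj}=|\Pi^{\mathrm s}|^2-\frac12|\Pi^{\mathrm m}|^2$. Split $T=\bar T+\check T$ into parts symmetric and antisymmetric in the first two indices, and split $U$ and $\Pi$ accordingly. We have
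\[
\Pi^{\mathrm s}=2\bar U^{\mathrm s},\qquad\Pi^{\mathrm m}=-\bar U^{\mathrm m}+\check\Pi,\qquad2|\check T|^2=|\hat h|^2|V|^2-|\hat hV|^2 .
\]
Put $\bar d_k=\sum_j\bar U_{jjk}$ and $\kappa=\frac{21}{40}$. We first show that
\begin{equation}\label{pure}
|\bar d|^2+\tfrac12|\bar U^{\mathrm m}|^2\leq\kappa Z|T|^2+\tfrac52|\bar U^{\mathrm s}|^2 .
\end{equation}
By homogeneity take $Z=1$, and diagonalize $P$ with eigenvalues $p_l$. The rows of $b$ are orthogonal with squared norms $p_l$, so $|T|^2\geq\sum\bar U_{lik}^2/p_l$ by Bessel's inequality. Entries with $p_l=0$ vanish and are omitted.

Entries with three distinct indices satisfy the required inequality because $\kappa>\frac12$. The others split into one group for each $k$, consisting of $z=\bar U_{kkk}$, $x_j=\bar U_{jjk}$ and $y_j=\bar U_{kjj}$ for $j\neq k$. For this group we need
\[
\Big(z+\sum_jx_j\Big)^2\leq\Big(\frac52+\frac\kappa{p_k}\Big)z^2+\sum_j\Big[\Big(3+\frac{2\kappa}{p_j}\Big)x_j^2+4x_jy_j+\Big(\frac12+\frac\kappa{p_k}\Big)y_j^2\Big].
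\]
Minimize over $y_j$ and use Cauchy--Schwarz. It then suffices that
\[
\frac{p_k}{\kappa+\frac52p_k}+\sum_{j\neq k}\frac{p_j}{2\kappa+\beta p_j}\leq1,\qquad\text{where }\beta=3-\frac{8p_k}{p_k+2\kappa}\geq-1 .
\]
If $p_k\leq\frac35$, then $\beta\geq0$, the sum is at most $(1-p_k)/2\kappa$, and the inequality follows from $2000p_k^2-320p_k+21>0$. If $p_k>\frac35$, the left side is at most $\frac13+\frac8{13}<1$. This proves \eqref{pure}.

For the remaining terms, choose a new basis with $e_1$ along $d-\bar d$. Then
\[
|d-\bar d|\leq\sqrt{\tfrac12(Z-P_{11})}\,|\check T|+\sqrt{P_{11}}\,|\hat hV|,
\]
so $|d-\bar d|^2\leq Z(\frac12|\check T|^2+|\hat hV|^2)$. Also $|\check\Pi|^2=3|\check U|^2-3|\operatorname{Alt}\check U|^2\leq3Z|\check T|^2$. Hence
\[
|d-\bar d|^2+\tfrac12|\check\Pi|^2\leq Z|\hat h|^2|V|^2\leq Zs|V|^2 .
\]
If $s=0$, we are done by \eqref{pure}. Otherwise put $\vartheta=\min\{\frac38,\frac78s\}$. Young's inequality gives
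\[
|d|^2+\tfrac12|\Pi^{\mathrm m}|^2\leq\frac{\kappa Z|T|^2+\frac58|\Pi^{\mathrm s}|^2}{1-\vartheta}+\frac{Zs}\vartheta|V|^2 .
\]
The lemma follows, since $1-\vartheta\geq\frac58$ and $Z/(1-\vartheta)\leq1-\frac s8$.
\end{proof}

\section{Proof of the classification of shrinkers}\label{s7}

\begin{proof}[Proof of Theorem \ref{shrinker}]
Assume that $\Sigma$ is not a plane. It generates a space-time proper ancient flow, so Lemma \ref{deriv} gives $\HH\neq0$ and $|\nabla^kB|\leq C_k|\HH|^{k+1}\leq C_k|x|^{k+1}$. Proper shrinkers have Euclidean volume growth \cite{DX}. These bounds justify the integrations by parts below, all taken against $d\mu=e^{-|x|^2/2}d\mathrm{vol}$. We write $\dv Y=\operatorname{div}Y-Y(x^\top,\cdot)$ and sum over repeated indices.

\emph{Step 1: structure equations.} Put $\nu=\HH/|\HH|$ and $A=\mathring h\nu+b$. Thus $b=B_I$ is tracefree and takes values in the normal subbundle $\nu^\perp$, which carries the projected connection. Define $Z,P,\mathring P$ as in Section \ref{s6}, and set
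\[
\hat h=\mathring h/\sqrt X,\qquad\zeta=\iota x^\top,\qquad V_k=b(\zeta,e_k).
\]
The pinching says that $|\hat h|^2\leq1-Z/X$. Differentiating the shrinker equation gives $\nabla\HH=B(x^\top,\cdot)$, that is,
\[
\nabla\nu=V/\sqrt X,\qquad\nabla\log|\HH|=(\hat h+\iota g)\zeta .
\]
By the Codazzi equation, $\nabla_kb_{ij}+(\hat h_{ij}+\iota g_{ij})V_k$ is totally symmetric. Its trace gives $\dv b=-(\hat h+\iota g)V$. Computing $|\nabla_kb_{ij}-\nabla_ib_{kj}|^2$ then gives
\begin{equation}\label{cod}
\ip{\nabla_kb_{ij}}{\nabla_ib_{kj}}-|\dv b|^2=|\nabla b|^2-(1+|\hat h|^2)|V|^2 .
\end{equation}
Define $T$ by
\[
\nabla_kb_{ij}=T_{kij}+\iota(g_{ki}V_j+g_{kj}V_i).
\]
Then $T_{kij}+\hat h_{ij}V_k$ is totally symmetric, $T_{kii}=-2\iota V_k$, and $T_{iij}=-2\iota V_j-(\hat hV)_j$.

\emph{Step 2: integral identities.} Let $Y$ be a tracefree symmetric tensor with values in a metric bundle of curvature $R'$. Integrate by parts and commute derivatives. By the Gauss equation and $\operatorname{Ric}+\nabla x^\top=g-B^2$,
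\begin{equation}\label{ricci}
\int\ip{\nabla_kY_{ij}}{\nabla_iY_{kj}}-|\dv Y|^2+(1-|A|^2)|Y|^2+\cA_A(Y)+\ip{R'_{ki}Y_{kj}}{Y_{ij}}=0 .
\end{equation}
The curvature of $\nu^\perp$ is $R'_{ki}=b_{kl}\wedge b_{il}+\nabla_k\nu\wedge\nabla_i\nu$. By Cauchy--Schwarz and the DDVV inequality,
\begin{equation}\label{normal}
\ip{R'_{ki}b_{kj}}{b_{ij}}\geq-\tfrac12N(b)-\frac Z{\sqrt2X}|V|^2 .
\end{equation}
Note also that $\cA_A(b)-\frac12N(b)=\cA_{\mathring h}(b)-E(b)$.

We need two ways of rewriting $\int|Y|^2$. Put $\varrho=|x|^2/n=X+|\zeta|^2$, $\chi(\varrho)=\min\{\varrho,1\}$ and $\omega=\varrho+(1-\varrho)_+^2$. Then $\omega\geq\frac34$ and $|\nabla\log\omega|\leq3\iota|\zeta|$. From $\dv x^\top=n(1-\varrho)$ we get, for functions $\phi$,
\begin{equation}\label{h1}
\int\phi=\int\omega\phi-\iota\chi\ip\zeta{\nabla\phi}-2\iota^2\chi'|\zeta|^2\phi .
\end{equation}
From the standard identity $\dv\nabla\HH=\HH-\mathcal S\HH$ we get
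\begin{equation}\label{h2}
\int Z=\int Z\big(X+|\mathring h|^2-|\nabla\nu|^2+|\nabla\log|\HH||^2\big)-\ip{\nabla Z}{\nabla\log|\HH|}.
\end{equation}

Let $I_1$ be the integrand of \eqref{ricci} for $Y=b$, after $\int|Y|^2$ is replaced by $\frac56$ of \eqref{h1} plus $\frac16$ of \eqref{h2}. Let $I_2$ be the integrand for the real-valued $C^{1,1}$ tensor $Y=\omega^{-1/2}\mathring P$, after $\int|Y|^2$ is rewritten by \eqref{h1}. Then $\int I_1=\int I_2=0$.

\emph{Step 3: pointwise estimates.} At a fixed point, divide $B$ and $\zeta$ by $\omega^{1/2}$, divide $T$ and $V$ by $\omega$, and divide $I_1$ and $I_2$ by $\omega^2$. After this normalization,
\[
Z\leq X\leq1-|\zeta|^2,\qquad|\mathring h|^2\leq|\hat h|^2\leq s=1-Z .
\]
Set $\cE=|T|^2+Z|\zeta|^2$, and note that $|V|^2=\ip{P\zeta}\zeta\leq\cE$.

The traces of $T$ are $O(|V|)$. Hence $|\nabla b|^2=|T|^2+2|V|^2+O(\iota\cE)$ and $|\nabla Z|\leq2\sqrt Z|T|+O(\iota)Z|\zeta|$. By \eqref{cod}, \eqref{normal} and \eqref{h2}, up to an error $O(\iota\cE)$ the coefficient of $|V|^2$ in $I_1$ is at least
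\[
1-|\hat h|^2-\Big(\frac1{\sqrt2}+\frac16\Big)\frac ZX\geq\frac Z8 .
\]
Therefore
\begin{multline}\label{I1}
I_1\geq|T|^2+\tfrac18Z|V|^2+\tfrac56Z|\zeta|^2-\tfrac13\sqrt{sZ}\,|T||\zeta|\\
+fZ+\tfrac16Z|\mathring h|^2+\cA_{\mathring h}(b)-E(b)-O(\iota\cE).
\end{multline}

For $Y=\omega^{-1/2}\mathring P$, the product rule gives, in the notation of Lemma \ref{gradient} and up to tensors of norm $O(\iota\sqrt{\cE})$,
\[
\nabla_kY_{ij}=\Pi_{kij}+\iota\big(g_{ki}(P\zeta)_j+g_{kj}(P\zeta)_i\big),\qquad\dv Y=d .
\]
The traces of $\Pi$ are $O(\sqrt{\cE})$. Hence
\begin{equation}\label{I2}
I_2\geq\Pi_{kij}\Pi_{ikj}-|d|^2+|P\zeta|^2+(s-|\mathring h|^2)|\mathring P|^2+\cA_b(\mathring P)-O(\iota\cE).
\end{equation}

Now add $\frac{15}8$ times \eqref{I2} to \eqref{I1}. Apply Lemma \ref{reaction} with $a_*$ along $\mathring h$, writing $s=(s-|\mathring h|^2)+|\mathring h|^2$. It shows that the terms not involving $T$, $V$ or $\zeta$ add up to at least $fZ$. For the others, use Lemma \ref{gradient} and $\frac13\sqrt{sZ}|T||\zeta|\leq\frac s8|T|^2+\frac29Z|\zeta|^2$. Apart from the error $O(\iota\cE)$, they add up to at least
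\[
\tfrac1{64}\big(1-\tfrac s8\big)|T|^2+\tfrac{11}{18}Z|\zeta|^2+\tfrac{15}8|P\zeta|^2-Z\big(\max\{5s,\tfrac{15}7\}-\tfrac18\big)|V|^2 .
\]
Since $5s\sqrt Z<2$, the subtracted term is at most
\[
2.02\sqrt Z\,|\zeta||P\zeta|\leq\tfrac{15}8|P\zeta|^2+0.55\,Z|\zeta|^2 .
\]
Thus $I_1+\frac{15}8I_2\geq(\frac7{512}-O(\iota))\cE+fZ$. This inequality is homogeneous, so it also holds before the normalization.

\emph{Step 4: rigidity.} Integrating gives $\cE\equiv0$ and $fZ\equiv0$. So $V=0$, $\nabla b=0$, and $Z$ is constant.

If $Z>0$, then $x^\top=0$ and $f=0$. After scaling, $\Sigma$ is a closed minimal submanifold of the unit sphere with $S\equiv n$. For $n\geq5$, such a submanifold covers a Clifford hypersurface $S^k\times S^{n-k}$ by \cite[Theorem 1.2]{GJL}.

If $Z=0$, then $\nu$ is parallel and $B=h\nu$, so $\Sigma$ is a hypersurface of an $(n+1)$-plane. We finish as in \cite{H}. With $H=|\HH|$, Simons' identity gives $\dv(H^2\nabla(h/H))=0$. Pairing with $h/H$ and integrating shows that $h/H$ is parallel. By the pinching, $h$ has rank at least two, so the Codazzi equation forces $\nabla H=0$. Hence $\nabla h=0$, and $\Sigma$ covers a cylinder $\R^k\times S^{n-k}$ by \cite{Law}. On this cylinder $|B|^2=\frac1{n-k}|\HH|^2$, so $2k\leq n$.
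\end{proof}

\section{Codimension reduction and classification of ancient solutions}\label{s8}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the flow is not a static plane. Then $\HH\neq0$ by Lemma \ref{deriv}. By Theorem \ref{entropy}, the entropy is bounded and one blow-down is a connected nonflat shrinker, which inherits \eqref{pinch}. By Theorem \ref{shrinker}, it covers $\R^k\times S^{n-k}$ with $2k<n$. This cylinder is simply connected, so the multiplicity is one.

Colding and Minicozzi \cite{CM} proved that an ancient flow of bounded entropy, one of whose tangent flows at $-\infty$ is a round cylinder, is a flow of hypersurfaces in a Euclidean subspace. This gives (a). The entropy of each $M_t$ is at most that of the cylinder, which is less than $2$. So each $x(\cdot,t)$ is injective, and hence a proper embedding.

By the uniqueness of cylindrical tangent flows \cite{CMu}, the flow is asymptotically cylindrical in the sense of \cite[Definition 1.1]{BL}; see also the remark following that definition. Bamler and Lai \cite[Theorem 1.2]{BL} showed that every such flow is convex and noncollapsed, and is one of the models listed in (c). Finally, a convex noncollapsed ancient flow has inscribed radius at least $|\HH|^{-1}$ by \cite[Theorem 1.2]{BLL}. This proves (b) and (c).
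\end{proof}

\end{document}
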